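\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dist}{dist}
\newcommand{\east}{\mathsf{E}}
\newcommand{\west}{\mathsf{W}}
\newcommand{\north}{\mathsf{N}}
\newcommand{\south}{\mathsf{S}}

\begin{document}

\title{Tiling a Rectangle with Rectangles of Given Aspect Ratios\\ Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{rectangular layout} partitions a rectangle into finitely many smaller ones. Which rectangles have a layout in which all aspect ratios belong to a given finite set $S$? Dehn answered this question for squares in 1903. We prove that it has no algorithmic answer in general: for one fixed finite set $S$ of algebraic numbers, it is undecidable whether a given rectangle has such a layout, with or without rotation of the tiles. In fact, every recursively enumerable convex set of rational points in a simplex occurs as a section of a set of tileable aspect ratios. Without rotations, it is also undecidable whether a given set of aspect ratios tiles a square. For a square with rotations, we give a complete criterion for algebraic aspect ratios. It extends the theorem of Freiling, Rinne, Laczkovich, and Szekeres from one shape to any finite number of shapes.
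\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{layout} of an axis-parallel rectangle, the \emph{frame}, is a partition of it into finitely many axis-parallel rectangles, the \emph{tiles}. We allow four tiles to meet at a point. The \emph{aspect ratio} of a rectangle is its height divided by its width. For a finite set $S$ of positive reals, an \emph{$S$-layout} is a layout in which the aspect ratio of every tile belongs to $S$. Each ratio may be used any number of times and at any sizes. Let $T(S)$ be the set of aspect ratios of the frames of $S$-layouts. Allowing tiles to be rotated by $90^\circ$ amounts to replacing $S$ with $S\cup S^{-1}$.

Dehn~\cite{Dehn} proved that $T(\{1\})$ is the set of positive rationals, and Brooks, Smith, Stone, and Tutte~\cite{BSST} explained this by a correspondence between layouts and electrical networks. Freiling and Rinne~\cite{FR}, and independently Laczkovich and Szekeres~\cite{LS}, showed that $1\in T(\{x,1/x\})$ if and only if $x$ is algebraic and all its conjugates have positive real part. Freiling, Laczkovich, and Rinne~\cite{FLR} described the whole set $T(\{x,1/x\})$ in terms of rational functions that preserve the left and right half-planes. For an arbitrary finite set of shapes, Keating and King~\cite{KK} solved the relaxation in which tiles may also be subtracted, and Prasolov and Skopenkov~\cite{PS} derived a necessary condition from alternating-current circuits. Sharov~\cite{Sharov} determined $T(S\cup S^{-1})$ when $S$ lies in a quadratic field. The general problem, to find a criterion or an algorithm for membership in $T(S)$, is discussed in~\cite{FLR,KK,PS}. To our knowledge it has remained open.

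\paragraph{Prescribed aspect ratios.}
Much more is known when the combinatorial structure is given and the frame is free. Schramm~\cite{Schramm} showed that the contact graph and the aspect ratios of the tiles determine a unique, possibly degenerate, layout. Felsner, Nathenson, and T\'oth~\cite{FNT} proved that a generic layout can accommodate all assignments of aspect ratios, up to weak equivalence, exactly when it is \emph{sliceable}, that is, obtained by repeatedly cutting a rectangle in two. The obstruction is the \emph{windmill}, four segments that wind around a central rectangle. We fix the frame and leave the structure free, and we show that aspect ratios alone can force a grid of windmills that carries out an arbitrary computation.

Undecidability is familiar for tiles of fixed size~\cite{Berger,Yang}, and Pak and Yang~\cite{PY} encode matching rules in small perturbations of the sides of rectangles, as we will. Our setting has two further difficulties. Tiles can be scaled by arbitrary real factors. Moreover, the only constraint along a segment is that the lengths on its two sides have equal sums, which says nothing about the number or the order of the tiles.

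\subsection{Background and Terminology}
\label{ssec:def}

\paragraph{Segments and Junctions.}
The \emph{inner segments} of a layout are the maximal line segments formed by sides of tiles, other than the sides of the frame, with one convention: where four tiles meet, we cut the horizontal segment in two. A \emph{junction} is an end of an inner segment. That segment is the \emph{stem} of the junction, and the perpendicular inner segment or frame side on which it ends is the \emph{bar}. Each junction has two tiles, which have a corner there, lie on opposite sides of the stem, and lie on the same side of the bar. Counting corners shows that a layout with $n$ tiles has $2n-2$ junctions, and hence $n-1$ inner segments.

\paragraph{Dehn's Identity.}
If a $W\times H$ frame is tiled by rectangles of sizes $w_r\times h_r$, then
\begin{equation}\label{eq:dehn}
\sum_r \varphi(w_r)\,\psi(h_r)=\varphi(W)\,\psi(H)
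\end{equation}
for all $\QQ$-linear maps $\varphi,\psi\colon\RR\to\CC$. This classical identity follows by extending all segments to a grid and expanding both sides. It suffices to define $\varphi$ on the span of the widths and $\psi$ on the span of the heights.

\paragraph{Electrical Networks.}
Given a layout of $[0,W]\times[0,H]$, take a node for each $x$-coordinate of a vertical side, and let each tile $r$ be an edge between the coordinates $r^-$ and $r^+$ of its left and right sides. A \emph{potential} is a real function $P$ on the nodes with $P(0)=0$ and $P(W)=W$. For positive weights $c=(c_r)$, its \emph{energy} is
\[
\mathcal{E}_c(P)=\sum_r c_r\bigl(P(r^+)-P(r^-)\bigr)^2 .
\]
We use the correspondence of~\cite{BSST} in the following form.

\begin{lemma}\label{lem:network}
Let $c_r$ be the aspect ratio of tile $r$, and let $F\subset\RR$ be a field that contains $W$ and all $c_r$. Then all coordinates of the layout lie in $F$. The potential $P_0(x)=x$ is the unique minimizer of $\mathcal{E}_c$, with value $WH$. If an automorphism $\tau$ of $F$ fixes $W$ and all $\tau(c_r)$ are positive, then $\tau P_0$ is the unique minimizer of $\mathcal{E}_{\tau c}$, with value $W\tau(H)$.
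\end{lemma}
\begin{proof}
The network is connected, so for positive weights the energy is strictly convex. Its minimizer is the unique solution of Kirchhoff's linear equations. For $P_0$ these equations say that the tiles ending at an inner node have the same total height as the tiles starting there, which is true. Hence the $x$-coordinates lie in $F$, and so do the heights. The energy of $P_0$ is the total area. For the last claim, apply $\tau$ to the equations and to the energy.
\end{proof}

\subsection{Our Results}
\label{ssec:results}

Let $\Delta_k$ be the set of nonnegative rational vectors of length $k$ with sum $1$. Suppose that $S$ and $y_1,\ldots,y_k>0$ are algebraic, and consider the set of $\lambda\in\Delta_k$ with $\sum_\ell\lambda_\ell y_\ell\in T(S)$. It is closed under rational convex combinations, because copies of layouts can be arranged in grids and stacked. It is recursively enumerable, because by Lemma~\ref{lem:network} it suffices to list layouts with coordinates in $\QQ(S)$. Our main result says that there is no other restriction.

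\begin{restatable}{theorem}{univtheorem}\label{thm:universal}
Let $Z\subseteq\Delta_k$ be recursively enumerable. There are a finite set $S$ of positive algebraic numbers and positive algebraic numbers $y_1,\ldots,y_k$, linearly independent over $\QQ$, such that the following are equivalent for every $\lambda\in\Delta_k$:
\begin{enumerate}
\item[(i)] $\lambda\in\conv Z$;
\item[(ii)] $\sum_\ell\lambda_\ell y_\ell\in T(S)$;
\item[(iii)] $\sum_\ell\lambda_\ell y_\ell\in T(S\cup S^{-1})$.
\end{enumerate}
All these numbers lie in a field generated by square roots of primes.
\end{restatable}

\begin{restatable}{theorem}{undectheorem}\label{thm:undecidable}
There is a finite set $S$ of positive algebraic numbers such that no algorithm decides whether a given algebraic number lies in $T(S)$, and the same holds for $T(S\cup S^{-1})$. Furthermore, for some constant $N$, no algorithm decides whether a square has an $S'$-layout for a given set $S'$ of $N$ positive algebraic numbers.
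\end{restatable}

\paragraph{Algorithmic Results.}
Theorem~\ref{thm:undecidable} leaves out one combination: a square frame with rotations. This is the setting of~\cite{FR,LS}, and it turns out to be decidable for any number of shapes.

\begin{restatable}{theorem}{squaretheorem}\label{thm:square}
For a nonempty finite set $S$ of positive algebraic numbers, the following are equivalent:
\begin{enumerate}
\item[(i)] a square has an $(S\cup S^{-1})$-layout;
\item[(ii)] a square has a sliceable $(S\cup S^{-1})$-layout;
\item[(iii)] for every field embedding $\sigma\colon\QQ(S)\to\CC$ there is an $x\in S$ with $\re\sigma(x)>0$.
\end{enumerate}
\end{restatable}

\paragraph{Organization.}
Section~\ref{sec:encoding} turns computations into layouts, and uses Galois conjugation to restrict the sizes of the tiles to rational multiples of the intended ones. Section~\ref{sec:structure} shows, by counting sign changes, that every layout made of such tiles contains correct computations, and proves Theorems~\ref{thm:universal} and~\ref{thm:undecidable}. Section~\ref{sec:square} proves Theorem~\ref{thm:square} and can be read independently. Section~\ref{sec:con} lists open problems.

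\section{Encoding Computations by Aspect Ratios}
\label{sec:encoding}

Fix a recursively enumerable set $Z\subseteq\Delta_k$. We use a finite alphabet of \emph{symbols}, each of which has a \emph{label} in $\{1,\ldots,k\}$. An \emph{array} is a table of symbols with columns $0,\ldots,A$ and rows $0,\ldots,B$, where $A,B\geq1$, such that all symbols in row $b$ have the same label $\ell(b)$. Each entry is also \emph{marked} with the sides of the array (left, right, bottom, top) on which it lies. The \emph{frequency vector} of the array is the vector in $\Delta_k$ that lists the fraction of rows with each label. Given a set of forbidden $2\times2$ blocks of marked symbols, an array is \emph{valid} if it contains none of them.

The next lemma is the standard tableau construction; compare~\cite{LatteuxS}.

\begin{lemma}\label{lem:arrays}
The alphabet and the forbidden blocks can be chosen so that the frequency vectors of the valid arrays form the set $Z$.
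\end{lemma}
\begin{proof}
Consider the words $v$ over $\{1,\ldots,k\}$, with $|v|\geq2$, whose frequency vector is printed in the first $|v|$ steps of a machine that enumerates $Z$. Their frequency vectors form the set $Z$. They can be recognized in linear space, hence by a deterministic Turing machine that never leaves the cells of its input, whose two end cells are flagged. Let halting configurations repeat.

Rows will be tape cells and columns will be time steps. A symbol consists of a label, which is the input letter of its row, and the contents of that cell and its two neighbors, including the state of the head if it is present. We require that vertically adjacent entries agree on their common cells, that the left column shows the initial configuration, that the middle cell of every other entry results from the entry to its left, and that the right column shows no nonaccepting state. Thanks to the marks, each violation is visible in a $2\times2$ block.
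\end{proof}

\subsection{The Weave and the Tile Types}
\label{ssec:types}

We index tiles and segments by points of $\ZZ^2$, called \emph{sites}. Distances between sites are measured in the maximum norm. There are four kinds of sites:
\begin{center}
\begin{tabular}{lll}
\emph{tile sites}: & \emph{large} (even, even), & \emph{small} (odd, odd);\\
\emph{wall sites}: & \emph{vertical} (odd, even), & \emph{horizontal} (even, odd).
\end{tabular}
\end{center}
The \emph{walls} of a tile site $z$ are $z\pm(1,0)$ and $z\pm(0,1)$; two are vertical and two are horizontal. The \emph{neighbors} of $z$ are the four tile sites $z+(\pm1,\pm1)$. Two neighbors share one vertical and one horizontal wall.

The \emph{arrow} $u(z)$ of a tile site is $(1,0)$ if $z$ is large. If $z$ is small, it is $(0,1)$ for $z_1+z_2\equiv0\pmod 4$ and $(0,-1)$ otherwise. Let $u^\perp$ denote $u$ rotated counterclockwise by $90^\circ$. Given a function $X$ on vertical sites and a function $Y$ on horizontal sites, we associate with $z$ the rectangle
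\begin{equation}\label{eq:tile}
[X(z-u),X(z+u)]\times[Y(z-u^\perp),Y(z+u^\perp)],\qquad u=u(z).
\end{equation}
For a vertical site $s$, let $\varepsilon(s)=\frac14$ if $s_1+s_2\equiv1\pmod4$, and $\varepsilon(s)=-\frac14$ otherwise. For a horizontal site use the opposite signs. The functions $X_0(s)=s_1+\varepsilon(s)$ and $Y_0(s)=s_2+\varepsilon(s)$ yield the tiling of the plane in Fig.~\ref{fig:weave}, which we call the \emph{weave}. All its side lengths lie in $[\frac12,\frac52]$. Each wall site corresponds to a segment with four tiles along it, and any two neighbors are the two tiles of a junction.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.55]
\foreach \x in {0,...,5}{\foreach \y in {0,...,2}{
 \pgfmathsetmacro{\e}{0.25*(1-2*mod(\x+\y,2))}
 \draw ({2*\x-1-(\e)},{2*\y-1+(\e)}) rectangle ({2*\x+1+(\e)},{2*\y+1-(\e)});}}
\foreach \x in {0,...,4}{\foreach \y in {0,1}{
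 \draw[fill=gray!50] ({2*\x+0.75},{2*\y+0.75}) rectangle ({2*\x+1.25},{2*\y+1.25});}}
\end{tikzpicture}
\caption{The weave. Each small tile (shaded) is the center of a windmill.}\label{fig:weave}
\end{figure}

\paragraph{Colors and Types.}
Fix the constants $R=20000$, $m=R+5$, and $p=10^5$. Note that $m$ is odd, $4$ divides $p$, and $p>4m$. The \emph{residue} of a site is its position modulo $p$.

Consider any array, valid or not. Its \emph{domain} is the box $[-m,Ap+m]\times[-m,Bp+m]$. We use the tile sites in the interior of the domain, together with their walls. Walls on the boundary of the domain are \emph{outer}. The large sites in $[0,Ap]\times[0,Bp]$ are \emph{core} sites. The core site $(ap,bp)$ is an \emph{anchor}, and it stores the marked symbol in column $a$ and row $b$.

A wall site \emph{sees} the anchors within distance $3p/4$. Its \emph{color} consists of its residue and the marked symbols that it sees, with their relative positions. Since $m<p/4$, the relative positions depend only on the residue. Because of the marks, colors have the following property.
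\begin{quote}
$(\ast)$\quad The color of $s$ determines whether $s$ is outer. For each site $z$ within distance $m$ of $s$, it also determines the signs of $z_1$, $z_1-Ap$, $z_2$, and $z_2-Bp$.
\end{quote}
The \emph{type} of a tile site is the quadruple of colors of its walls. Over all arrays there are finitely many colors and types. A type is \emph{legal} if none of its colors shows four symbols that form a forbidden block.

\paragraph{Dimensions.}
Introduce a real parameter $\xi_c$ for each nonouter color $c$, and further parameters $\zeta_0,\ldots,\zeta_k$, subject to
\begin{equation}\label{eq:box}
|\xi_c-\varepsilon(c)|<\tfrac18\qquad\text{and}\qquad 0<\zeta_\ell<1 .
\end{equation}
Here $\varepsilon(c)$ is well defined because $4$ divides $p$. For a nonouter wall site $s$ of color $c$, vertical or horizontal respectively, put
\[
X(s)=s_1+\xi_c+\sum_{0\leq a\leq A,\ ap<s_1}\zeta_0,
\qquad
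Y(s)=s_2+\xi_c+\sum_{0\leq b\leq B,\ bp<s_2}\zeta_{\ell(b)} .
\]
For outer sites, replace $s_1+\xi_c$ by $-p/2$ on the left and by $Ap+p/2$ on the right. Likewise replace $s_2+\xi_c$ by $-p/2$ or $Bp+p/2$.

The width and the height of the rectangle~\eqref{eq:tile} now depend only on the type $t$ of $z$. Denote them by $w_t$ and $h_t$. They are positive under~\eqref{eq:box}. The width $w_t$ is a rational affine function of the vector $\mathbf{a}$ that consists of $\zeta_0$ and the $\xi_c$ for vertical colors. The height $h_t$ is a rational affine function of the vector $\mathbf{b}$ of the remaining parameters.

A \emph{rational copy} of $t$ is a rectangle of size $qw_t\times q'h_t$, where $q$ and $q'$ are positive rationals, called its \emph{scales}. For $\lambda\in\Delta_k$, let $F_\lambda$ be the rectangle whose width and height are
\[
W=p+\zeta_0\qquad\text{and}\qquad H_\lambda=p+\sum_{\ell=1}^k\lambda_\ell\zeta_\ell .
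\]
A \emph{legal layout} is a layout whose tiles are rational copies of legal types.

\begin{lemma}\label{lem:complete}
If $\lambda\in\Delta_k\cap\conv Z$, then $F_\lambda$ has a legal layout.
\end{lemma}
\begin{proof}
First let $\lambda$ be the frequency vector of a valid array. All its types are legal. The large rectangles~\eqref{eq:tile} arise from a grid by shifting each inner grid edge by less than $\frac12$. At a small site $z$, the differences $X(z+(0,1))-X(z-(0,1))$ and $Y(z+(1,0))-Y(z-(1,0))$ have opposite signs. So, as in the weave, the four large rectangles around $z$ do not overlap, and they leave exactly the small rectangle uncovered. We obtain a layout of size $(A+1)W\times(B+1)H_\lambda$, which we rescale to $F_\lambda$ by a rational factor in each direction.

In general, $\lambda$ is a rational convex combination of such vectors. Multiply the heights of their layouts by the coefficients, and stack the results.
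\end{proof}

\subsection{Forcing Rational Scales}
\label{ssec:numbers}

Let $K_1$ and $K_2$ be the fields generated by the square roots of two disjoint finite sets of primes, and let $K=K_1K_2$. Then $K_1\cap K_2=\QQ$, and each automorphism of one of the two fields extends uniquely to an automorphism of $K$ that fixes the other.

We choose $\mathbf{a}$ with entries in $K_1$ so that all its conjugates satisfy~\eqref{eq:box}, and $\mathbf{a}$ lies in the interior of the convex hull of the conjugates $\tau\mathbf{a}$, $\tau\neq\mathrm{id}$. This is possible when the degree $n$ of $K_1$ exceeds the length of $\mathbf{a}$ by at least two. Indeed, the conditions then describe a nonempty open set of $n$-tuples of vectors, and the $n$ embeddings map $K_1$ onto a dense subset of $\RR^n$. Choose $\mathbf{b}$ in $K_2$ in the same way.

A rational affine equation satisfied by $\mathbf{a}$ would hold for all its conjugates, whose convex hull has interior points. So $1$ and the entries of $\mathbf{a}$ are linearly independent over $\QQ$, and the same is true for $\mathbf{b}$. We may therefore speak of the \emph{coefficient} of a parameter in a width or a height. Put
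\[
S_0=\{h_t/w_t: t\text{ is a legal type}\}.
\]

\begin{lemma}\label{lem:rational}
For every $\lambda\in\Delta_k$, every $S_0$-layout of $F_\lambda$ is legal.
\end{lemma}
\begin{proof}
Let $\tau$ range over the nontrivial automorphisms of $K$ that fix $K_1$. By the choice of $\mathbf{b}$, we can write $\mathbf{b}=\sum_\tau\mu_\tau\,\tau\mathbf{b}$ with all $\mu_\tau>0$ and $\sum_\tau\mu_\tau=1$. The aspect ratio of a tile has the form $c_r=h_t/w_t$, where $w_t$ is fixed by $\tau$ and $h_t$ is a rational affine function of $\mathbf{b}$. Hence all $\tau(c_r)$ are positive, and $c=\sum_\tau\mu_\tau\,\tau c$. Likewise $H_\lambda=\sum_\tau\mu_\tau\,\tau(H_\lambda)$. By Lemma~\ref{lem:network},
\[
WH_\lambda=\mathcal{E}_c(P_0)=\sum_\tau\mu_\tau\,\mathcal{E}_{\tau c}(P_0)
\geq\sum_\tau\mu_\tau\,\mathcal{E}_{\tau c}(\tau P_0)=\sum_\tau\mu_\tau W\tau(H_\lambda)=WH_\lambda .
\]
Minimizers are unique, so $\tau P_0=P_0$ for all $\tau$. Thus all widths lie in $K_1$. Exchanging the axes shows that all heights lie in $K_2$. A tile of size $w\times h$ with $h/w=h_t/w_t$ now satisfies $w/w_t=h/h_t\in K_1\cap K_2=\QQ$.
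\end{proof}

\section{Structural Properties of Legal Layouts}
\label{sec:structure}

We now prove the converse of Lemma~\ref{lem:complete}. Throughout this section, $\LL$ is a legal layout of $F_\lambda$ with the minimum number of tiles. We fix a type for each tile, so that tiles have colors, residues, and scales. Each inner segment gives a linear relation among the side lengths along it. We will apply many $\QQ$-linear maps to these relations and keep track of signs only.

\subsection{Sign Patterns}
\label{ssec:signs}

Fix a large site $o\in\ZZ^2$. The \emph{window} is the set of tile sites at distance less than $16$ from $o$. Let $\Gamma$ be the neighbor graph on the window and the tile sites at distance exactly $16$, with the latter identified to one node $\infty$. The identified sites are large, so $\Gamma$ is connected and bipartite. We regard $\infty$ as large, with arrow $(1,0)$.

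A \emph{height function} is a map $\theta\colon V(\Gamma)\to\ZZ$ with $\theta(\infty)=0$ whose values at adjacent nodes differ by exactly $1$. It is even at large nodes and odd at small ones. Hence the unit vector at angle $\theta(z)\pi/2$ equals $\pm u(z)$. Denote this sign by $\chi(z)$, and call $\chi$ a \emph{pattern}. The next lemma rests on the usual Lipschitz extension of height functions; compare~\cite{Thurston}.

\begin{lemma}\label{lem:free}
Prescribe signs $\chi(z)$ at up to four nodes of $\Gamma$. Some pattern has all these signs or all the opposite signs, unless the nodes form a $4$-cycle and the four vectors $\chi(z)u(z)$ are distinct.
\end{lemma}
\begin{proof}
The signs prescribe $\theta$ modulo $4$ at the given nodes. Outside the exceptional case, there is an integer $j$ such that no two adjacent given nodes have the values $j-1$ and $j$ modulo $4$. Lift the prescribed values to $\{j,\ldots,j+3\}$. Then the values differ by $1$ at adjacent nodes, by at most $2$ at graph distance two, and always by at most $3$. Thus $\theta(z)=\min_g\bigl(\theta(g)+\dist_\Gamma(g,z)\bigr)$, where $g$ ranges over the given nodes, extends them. This function is $1$-Lipschitz and has the right parity, so adjacent values differ by exactly $1$. Subtracting the even number $\theta(\infty)$ preserves all signs or reverses all signs.
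\end{proof}

In the domain of an array, call the core sites congruent to $o$ modulo $p$ the \emph{centers}. If a site is within distance $R+2$ of a center, its \emph{address} is its image under the translation that takes this center to $o$. By $(\ast)$, the address of a wall site, or the lack of one, is determined by its color, and that of a tile site by its type. The \emph{class} of a type is its address if this lies in the window. All other types have class $\infty$. Tiles of $\LL$ inherit classes from their types.

\begin{lemma}\label{lem:functional}
For every pattern $\chi$ there are $\QQ$-linear real-valued maps $\varphi$ and $\psi$ such that, for every type $t$ of class $z$, both $\varphi(w_t)$ and $\psi(h_t)$ are nonzero and have sign $\chi(z)$.
\end{lemma}
\begin{proof}
Extend the height function $\theta$ to all tile sites of the plane, giving a site outside the window the value in $\{-1,0,1\}$ that corresponds to its arrow. Values at neighbors still differ by $1$, and $\chi=1$ outside the window.

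Consider the square grid whose vertices are the vertical sites and whose edges are the tile sites, each joining its two vertical walls. Direct the edge $z$ along $\chi(z)u(z)$. On a directed path, $\theta$ increases by $1$ at a left turn and decreases by $1$ at a right turn, because the two edges are neighbors. When the path goes straight, $\theta$ changes by at most $2$ and by a multiple of $4$, so it is unchanged. Along a simple cycle, the numbers of left and right turns differ by $4$. Consequently the grid has no directed cycle.

The function $X_0$ increases by at least $\frac12$ along each edge with $\chi=1$. There are fewer than $1000$ other edges, and along each of them it decreases by at most $\frac52$. So $X_0$ increases along every directed path with more than $6000$ edges. A path between two vertices at distance more than $R$ from $o$ either is that long or avoids the window, so $X_0$ increases along it. We can therefore redefine $X_0$ at the finitely many vertices within distance $R$ of $o$ so that it increases along every edge: treat them one by one, choosing each value strictly between those of the ancestors and the descendants already assigned in the finite subgrid of radius $R+2$. Write the new function as $X_0+\delta$.

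Let $\varphi(1)=1$, $\varphi(\zeta_0)=0$, and $\varphi(\xi_c)=\varepsilon(c)+\delta(s)$, where $s$ is the address of $c$ and the last term is omitted if there is no address. If $t$ has an address $z$ within distance $R+1$ of $o$, then $\varphi(w_t)$ is the increase of $X_0+\delta$ from $z-u(z)$ to $z+u(z)$, which has sign $\chi(z)$. For all other types, $\delta$ does not contribute and $\varphi(w_t)>0$. The map $\psi$ is obtained in the same way from $Y_0$ and the grid of horizontal sites, directed along $\chi(z)u(z)^\perp$.
\end{proof}

For the constant pattern we can take $\delta=0$. We call the resulting maps $\varphi_0$ and $\psi_0$. They are positive on the dimensions of all types, and their values are the same for all types of a class other than $\infty$.

\subsection{The Tiles Along a Segment}
\label{ssec:words}

List the tiles along an inner segment of $\LL$ in cyclic order around it. For a tile of class $z$, write the \emph{letter} $z$ if the tile is above or to the right of the segment, and the letter $z^{-1}$ otherwise. A \emph{run} is a maximal sequence of consecutive tiles with the same letter. The \emph{word} of the segment is the cyclic sequence with one letter for each run. A pattern gives the sign $\chi(z)$ to the letter $z$ and the sign $-\chi(z)$ to $z^{-1}$.

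The following count is in the spirit of Cauchy's rigidity argument; see~\cite{GGT} for a version for planar networks.

\begin{lemma}\label{lem:count}
Under every pattern, the word of every inner segment has exactly two sign changes. All tiles along one side of the frame have the same class.
\end{lemma}
\begin{proof}
The lengths on the two sides of an inner segment have equal sums. Applying $\varphi$ or $\psi$ from Lemma~\ref{lem:functional} shows that both signs occur in its word. So there are at least $2(n-1)$ sign changes on inner segments, where $n$ is the number of tiles.

Every sign change takes place between the two tiles of a junction. These tiles lie on the same side of the bar and on opposite sides of the stem, so they produce a sign change on exactly one of the two. As there are $2(n-1)$ junctions, each inner segment has exactly two sign changes and the sides of the frame have none. By Lemma~\ref{lem:free}, any two distinct classes have opposite signs in some pattern, which gives the second claim.
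\end{proof}

In particular, no pattern gives alternating signs to four letters taken in cyclic order from a word.

\begin{lemma}\label{lem:short}
Every word has at most four letters. If it contains letters $v$ and $v^{-1}$, then each of the two arcs between them contains at most one letter.
\end{lemma}
\begin{proof}
Suppose that the arc from $v$ to $v^{-1}$ is $a_1\cdots a_j$ with $j\geq2$. Consecutive letters of a word are distinct. If $a_2\neq v^{-1}$, let $(a,b)=(a_1,a_2)$. Otherwise $j\geq3$, and we let $(a,b)=(a_2,a_3)$. In both cases $a\neq v$, $b\neq v^{-1}$, and $a\neq b$. Hence alternating signs on $v,a,b,v^{-1}$ are a consistent prescription for at most three classes. Lemma~\ref{lem:free} realizes it up to a global sign, a contradiction.

Now suppose that the word contains no inverse pair. If a letter $v$ occurred twice, we would find $v,a,v,b$ in cyclic order with $a,b\neq v$, and these can again be given alternating signs. So all classes in the word are distinct. By Lemma~\ref{lem:free}, any four of them form a $4$-cycle of $\Gamma$, and thus two are large and two are small. This cannot hold for all quadruples among five classes.
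\end{proof}

A segment is \emph{pure} if all tiles along it have the same class. It is \emph{perfect at} a wall site $s$ of its own orientation if the following hold: its word consists of the four tile sites around $s$, in clockwise or counterclockwise order; and two of these classes lie on the same side of the segment exactly when they do so in the weave.

\begin{lemma}\label{lem:three}
Let $x$ be a tile site within distance $6$ of $o$. No tile of class $x$ touches the boundary of the frame. Every segment along such a tile is pure, or perfect, or has a word of the form $x\,a\,x^{-1}b$ with letters $a$ and $b$.
\end{lemma}
\begin{proof}
We consider horizontal segments; vertical ones are symmetric. For a vertical site $s$ within distance $14$ of $o$, let $\varphi_s$ be the sum of the coefficients of the $\xi_c$ over all colors $c$ with address $s$. For a type $t$ of class $z$, we have $\varphi_s(w_t)=\pm1$ if $s=z\pm u(z)$, and $\varphi_s(w_t)=0$ in all other cases. Since $\varphi_s(W)=0$, a side of the frame cannot consist of tiles of class $x$ alone. Lemma~\ref{lem:count} now gives the first claim.

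Take a segment along a tile of class $x$. For $z$ in the window, let $\omega(z)$ be the sum of the horizontal scales of the tiles of class $z$ above the segment, minus the same sum below it. View $\omega$ as a flow along the arrows in the grid of vertical sites. Applying $\varphi_s$ shows that the flow is conserved at every vertex within distance $14$ of $o$. By Lemma~\ref{lem:short}, its support has at most four edges.

\textbf{Case 1: $\omega(x)\neq0$.}
The component of the support that contains $x$ stays within distance $13$ of $o$, so it has no vertex of degree one. Hence it is a grid square, formed by the four tile sites around a horizontal site $s$, and $\omega$ circulates around it. Each of the four classes occurs once in the word, and the sign of $\omega$ tells on which side. In the weave, a tile lies above $s$ exactly when its arrow runs clockwise around $s$. So the partition into sides is that of the weave.

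Prescribe alternating signs to the four letters. This must be the exceptional case of Lemma~\ref{lem:free}, so the vectors $\chi(z)u(z)$ are distinct. Each of them is the direction of the flow, multiplied by the sign of the letter. Opposite edges of the square therefore have letters of equal sign, and are not consecutive in the word. Thus the segment is perfect at $s$.

\textbf{Case 2: $\omega(x)=0$.}
Both $x$ and $x^{-1}$ occur, so the word is $x\,a\,x^{-1}b$, where $a$ or $b$ may be absent. Apply $\varphi_0$ to the relation of the segment. The tiles of class $x$ cancel, and any single run has a nonzero sum. So $a$ and $b$ are both present or both absent.
\end{proof}

The third kind of word cannot be ruled out by signs. We exclude it geometrically.

\begin{lemma}\label{lem:cells}
Let $x$ be a tile site within distance $5$ of $o$. Deleting the pure segments of class $x$ merges the tiles of class $x$ into rectangles, called \emph{$x$-cells}. The four sides of an $x$-cell are entire runs on four segments, which are perfect at the four walls of $x$. Its corners are junctions with tiles whose classes are the four neighbors of $x$.
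\end{lemma}
\begin{proof}
If both tiles of a junction have class $x$, then $x$ and $x^{-1}$ are consecutive in the word of the stem, so the stem is pure by Lemma~\ref{lem:three}. In particular, a segment that ends on a deleted segment is deleted as well. The remaining segments thus have no loose ends and form no reflex angles, so they bound rectangles. The same observation shows that each side of an $x$-cell is an entire run on a segment that is not pure, and that each corner is a junction with a tile of another class.

Let $y$ be a neighbor of $x$. We claim that every segment whose word contains both classes is perfect. Call a counterexample \emph{bad}. By Lemma~\ref{lem:three}, applied to $x$ and to $y$, its word is $x\,y^{\pm1}x^{-1}y^{\mp1}$. So it has a junction between the classes $x$ and $y$ at each end, and one on each side. Assume that in the weave the junction of $x$ and $y$ has a vertical stem; the other case is symmetric. Call a junction between these classes \emph{wrong} if its stem is horizontal. Every bad segment has a wrong junction. Conversely, the stem and the bar of a wrong junction are both bad, since $x$ and $y$ do not lie on their sides as in the weave. Among the bad horizontal segments, take one that extends farthest to the right. Its right end is a wrong junction. The bar of this junction is bad, so it has a wrong junction on its right side, whose stem extends farther. This contradiction proves the claim.

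If one side of an $x$-cell lies on a perfect segment, then the classes met at its two corners are neighbors of $x$. By the claim, both adjacent sides lie on perfect segments. So either all four segments around the cell are perfect, or none is. In the second case, the top segment has a word $x\,a\,x^{-1}b$, and there is another such cell above it. This cannot continue forever, so all four are perfect.

Finally, the two corners of a side that is perfect at $s$ meet the two neighbors of $x$ that have the wall $s$. Hence the two adjacent sides are perfect at different walls, and the remaining assertions follow.
\end{proof}

A cell could still mix tiles from different computations. Dehn's identity prevents this.

\begin{lemma}\label{lem:single}
Let $x$ be a tile site within distance $2$ of $o$. Every $x$-cell is a single tile. If two tiles whose classes are within distance $1$ or $2$ of $o$, or equal to $o$, lie along a segment that is perfect at $s$, then they have the same color at $s$. If they also share a junction, then they have the same scales.
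\end{lemma}
\begin{proof}
For a cell $C$ and a wall $s$ of its class, let $\col(C,s)$ be the set of colors that the tiles of $C$ have at $s$. Suppose that $s$ is vertical, and let $c$ be a color with address $s$. The nonzero coefficients of $\xi_c$ in the widths of these tiles all have the same sign. By~\eqref{eq:dehn} for $C$, with $\psi$ the identity, $c\in\col(C,s)$ if and only if $\xi_c$ has a nonzero coefficient in the width of $C$.

Let $C$ and $C'$ be cells that share a junction, and let $s$ be the common vertical wall of their classes. The horizontal segment through the junction is perfect, and among its four runs only those of $C$ and $C'$ involve colors with address $s$. Hence each such $\xi_c$ has the same coefficient, up to sign, in the widths of $C$ and $C'$. Thus $\col(C,s)=\col(C',s)$, and if both cells are single tiles then their horizontal scales agree. The same holds with the axes exchanged.

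Now let $C$ be an $x$-cell, and consider the segment along it that is perfect at $s$. Its four runs are sides of cells, whose classes are within distance $4$ of $o$. By the previous paragraph, they all have the same set of colors at $s$. Suppose that this set contains two colors. They show different marked symbols $\alpha$ and $\beta$ at some anchor. One of the four wall sites $s'=s+(\pm1,\pm1)$ also sees this anchor, and $s'$ is perpendicular to $s$. One of the four cells, say $C'$ of size $w\times h$, has both $s$ and $s'$ as walls.

For a marked symbol $\gamma$, sum the coefficients of the $\xi_c$ over the colors that show $\gamma$ at this anchor and have address $s$ or $s'$. On widths this defines a map $\varphi_\gamma$, and on heights a map $\psi_\gamma$. Every tile of $C'$ shows the same symbol at this anchor on both walls. So~\eqref{eq:dehn} for $C'$ gives
\[
\varphi_\alpha(w)\psi_\alpha(h)\neq0,\qquad
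\varphi_\beta(w)\psi_\beta(h)\neq0,\qquad
\varphi_\alpha(w)\psi_\beta(h)=0,
\]
since in each of the first two sums there are nonzero terms and they have the same sign. These three statements are contradictory.

It follows that all tiles of $C$ have the same type. Then $C$ is itself a rational copy of that type, and it is a single tile by the minimality of $\LL$. The other assertions were shown above.
\end{proof}

\subsection{Recovering the Arrays}
\label{ssec:recover}

A \emph{core tile} or \emph{anchor tile} of $\LL$ is a tile whose type comes from a core site or an anchor, respectively. A core tile is \emph{leftmost} if its site has first coordinate $0$, which by $(\ast)$ depends only on the type. Rightmost, bottommost, and topmost core tiles are defined similarly.

\begin{lemma}\label{lem:recover}
The anchor tiles of $\LL$ can be partitioned into groups such that the tiles of each group have equal scales and correspond bijectively to the entries of a valid array, with the same symbols.
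\end{lemma}
\begin{proof}
Let $r$ be a core tile, and choose $o$ with the residue of $r$. Then $r$ has class $o$. By Lemmata~\ref{lem:cells} and~\ref{lem:single}, exactly one tile with residue $o+(2,0)$ lies along a common vertical segment with $r$. Call it $\east(r)$, and define $\west(r)$, $\north(r)$, and $\south(r)$ analogously. These moves have the following properties, each stated for one direction.
\begin{enumerate}
\item[(a)] The tiles $r$ and $\east(r)$ have the same color on their common wall. They have the same scales, since both share a junction with the same small tile. By $(\ast)$, $\east(r)$ is a core tile if and only if $r$ is not rightmost. In that case $\west(\east(r))=r$, and the two tiles agree on being bottommost and on being topmost.
\item[(b)] If $\east(r)$ and $\north(r)$ are core tiles, then $\north(\east(r))=\east(\north(r))$. Indeed, consider the tile of class $o+(1,1)$ at a corner of $r$. Its corners meet $r$, $\east(r)$, $\north(r)$, and a tile of class $o+(2,2)$. The last one shares a horizontal segment with $\east(r)$ and a vertical segment with $\north(r)$.
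\item[(c)] Iterating $\east$ leads to a rightmost tile. Indeed, $\east(r)$ and $\west(r)$ lie beyond the two different vertical sides of $r$, so the iterates move monotonically to the right or monotonically to the left.
\end{enumerate}
Consider a component of core tiles under the four moves. By (a) and (c), it contains a tile $r_{0,0}$ that is leftmost and bottommost. Let $I$ and $J$ be the numbers of moves $\east$ and $\north$ that lead from $r_{0,0}$ to a rightmost and a topmost tile, respectively. By induction using (a) and (b), the core tiles $r_{i,j}=\north^j\east^i(r_{0,0})$ are defined for $0\leq i\leq I$ and $0\leq j\leq J$, and the moves act on them by shifting the indices. Moreover, $r_{i,j}$ is leftmost, rightmost, bottommost, or topmost exactly when $i=0$, $i=I$, $j=0$, or $j=J$, respectively. Thus these tiles are distinct and form the whole component. They have equal scales, and $r_{i,j}$ has residue $(2i,2j)$.

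It follows that $2I=Ap$ and $2J=Bp$ for positive integers $A$ and $B$. The symbols of the anchor tiles $r_{ap/2,\,bp/2}$ form a correctly marked table. Consider a $2\times2$ block of this table and the core tile midway between its four anchor tiles. All walls on a shortest sequence of moves from one of these anchor tiles to the middle tile see that anchor. By (a), they show the same marked symbol for it. So the colors of the middle tile show the entire block. Its type is legal and comes from an array, hence the block is not forbidden and has constant labels in each row. The table is therefore a valid array.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\lambda\in\Delta_k$ and $F_\lambda$ has a legal layout, then $\lambda\in\conv Z$.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:dehn} to $\LL$, where $\varphi$ is the coefficient of $\zeta_0$ and $\psi$ is the coefficient of $\zeta_\ell$. The right side is $\lambda_\ell$. Only anchor tiles with label $\ell$ contribute to the left side, and each contributes the product of its scales. By Lemma~\ref{lem:recover}, $\lambda$ is a positive combination of frequency vectors of valid arrays. All these vectors, and $\lambda$, have sum $1$, so the combination is convex. Lemma~\ref{lem:arrays} completes the proof.
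\end{proof}

The two main theorems now follow.

\univtheorem*
\begin{proof}
Let $d$ be a prime not used for $K$, and let $\kappa=d+\sqrt d$. Put $S=\kappa S_0$ and $y_\ell=\kappa(p+\zeta_\ell)/W$. The $y_\ell$ are linearly independent over $\QQ$, and $\sum_\ell\lambda_\ell y_\ell=\kappa H_\lambda/W$.

If (i) holds, then $F_\lambda$ has a legal layout by Lemma~\ref{lem:complete}. A rational copy of $t$ can be cut into a grid of rectangles of aspect ratio $h_t/w_t$. Stretching the result vertically by $\kappa$ gives (ii). Clearly (ii) implies (iii).

Assume (iii). After undoing the stretch, we have a layout of $F_\lambda$ with aspect ratios in $S_0\cup\kappa^{-2}S_0^{-1}$. Let $\tau$ be the automorphism of $K(\sqrt d)$ that fixes $K$ and negates $\sqrt d$. Since $0<\tau(\kappa)<\kappa$, it fixes the ratios in $S_0$ and strictly increases the others. By Lemma~\ref{lem:network},
\[
WH_\lambda=\mathcal{E}_{\tau c}(\tau P_0)\geq\mathcal{E}_c(\tau P_0)\geq\mathcal{E}_c(P_0)=WH_\lambda .
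\]
The potential $\tau P_0$ has different values at the two ends of every tile. So the first inequality would be strict if any ratio lay outside $S_0$. Hence we have an $S_0$-layout of $F_\lambda$. It is legal by Lemma~\ref{lem:rational}, and Lemma~\ref{lem:sound} yields (i).
\end{proof}

\undectheorem*
\begin{proof}
Let $D\subset\mathbb{N}$ be recursively enumerable but not recursive, and let $\lambda(n)=(1,n,n^2)/(1+n+n^2)$. The inner product of $(n^2,-2n,1)$ with $\lambda(j)$ is zero for $j=n$ and positive otherwise. Hence $\lambda(n)$ lies in the convex hull of $Z=\{\lambda(j):j\in D\}$ exactly when $n\in D$. Apply Theorem~\ref{thm:universal} to $Z$, and put $y(n)=\sum_\ell\lambda_\ell(n)y_\ell$. Then $n\in D$ is equivalent to $y(n)\in T(S)$, to $y(n)\in T(S\cup S^{-1})$, and, after a vertical stretch, to $1\in T(S/y(n))$. So we can take $N=|S|$.
\end{proof}

\section{Tiling a Square with Rotations}
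\label{sec:square}

We use the theorem for one shape~\cite{FR,LS} in the following form: if all conjugates of a positive algebraic number $z$ have positive real part, then there are positive rationals $c_1,\ldots,c_n$ with
\begin{equation}\label{eq:fraction}
c_1z+\cfrac{1}{c_2z+\cfrac{1}{\cdots+\cfrac{1}{c_nz}}}=1 .
\end{equation}
Our task is to build one such $z$ from the given shapes. The iteration $z\mapsto(z+z^{-1})/2$ below is the matrix sign iteration, familiar from the theory of convex invertible cones~\cite{CL}. The final step is the standard Helly property of sets closed under majority~\cite{BP}.

\squaretheorem*
\begin{proof}
Let $F=\QQ(S)$. Clearly (ii) implies (i). Given a layout of the unit square as in (i), its coordinates lie in $F$ by Lemma~\ref{lem:network}. Identity~\eqref{eq:dehn} with $\varphi=\bar\sigma$ and $\psi=\sigma$ gives $1=\sum_r|\sigma(w_r)|^2\sigma(h_r/w_r)$. The real parts of a complex number and of its inverse have the same sign, so (iii) follows.

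Assume (iii). Let $C\subset F$ be the set of aspect ratios of the frames of sliceable $(S\cup S^{-1})$-layouts. It contains $S$ and is closed under addition, inversion, and multiplication by positive rationals. We must show that $1\in C$.

\paragraph{Step 1: $C$ spans $F$ over $\QQ$.}
Let $U$ be the span of $C$. For $z,v\in C$ and rational $\eta>0$, we have $(z^{-1}-(z+\eta v)^{-1})/\eta\in U$. As $\eta\to0$, this converges in $F\otimes\RR$ to $vz^{-2}\in F$, so $vz^{-2}\in U$. Replacing $z$ by $z^{-1}$ gives $vz^2\in U$. Expanding $(z+z')^2$ then gives $vzz'\in U$ for all $z'\in C$. Thus $U$ is a vector space over the algebra $F_0$ generated by the products $zz'$, which is a subfield of $F$.

For $x\in S$ we have $x^2\in F_0$ and $S\subset F_0x$, so $F=F_0(x)$. If $x\notin F_0$, then the automorphism of $F$ over $F_0$ that negates $x$ negates all of $S$, contrary to (iii). Hence $F_0=F$ and $U=F$.

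\paragraph{Step 2: Sign vectors.}
Write $f_\sigma=\re\sigma$. Call $z\in C$ \emph{regular} if $f_\sigma(z)\neq0$ for all $\sigma$. By Step~1, no $f_\sigma$ vanishes on $C$, so a suitable positive combination $g$ of elements of $C$ is regular. For any $z\in C$, the element $z+\eta g$ is regular for all small rational $\eta>0$.

Let $M$ be the set of sign vectors $(\operatorname{sign}f_\sigma(z))_\sigma$ of regular elements. The map $z\mapsto(z+z^{-1})/2$ preserves $C$ and squares the quantity $(z-1)/(z+1)$. So its iterates converge to $1$ on the open right half-plane and to $-1$ on the open left half-plane. Hence, for each $e\in M$, there are $z_n\in C$ with $\sigma(z_n)\to e_\sigma$ for all $\sigma$. Adding three such sequences shows that $M$ is closed under the coordinatewise majority of three vectors.

\paragraph{Step 3: Two embeddings.}
We claim that for any $\sigma$ and $\tau$, some vector in $M$ is positive at both. By (iii), there are $e,e'\in M$ with $e_\sigma=e'_\tau=1$. We may assume that $e_\tau=e'_\sigma=-1$. Let $z_n$ and $z_n'$ be sequences for $e$ and $e'$ as in Step~2, and let $f=f_\sigma+f_\tau$. Since $f(1)=2$, Step~1 gives $v\in C$ with $f(v)\neq0$. For small rational $\eta>0$,
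\[
\lim_{n\to\infty}f\bigl((z_n+\eta v)^{-1}\bigr)
=\re\left(\frac1{1+\eta\sigma(v)}-\frac1{1-\eta\tau(v)}\right)=-\eta f(v)+O(\eta^2).
\]
So $f$ takes both signs on $C$, and we may assume that $f(v)>0$. Choose positive rationals $\alpha$ and $\beta$ with $\alpha-\beta$ close to $(f_\tau(v)-f_\sigma(v))/2$. For large $n$, both $f_\sigma$ and $f_\tau$ are close to $f(v)/2>0$ at the element $v+\alpha z_n+\beta z_n'$ of $C$. A nearby regular element proves the claim.

\paragraph{Step 4: All embeddings.}
By induction, for every set $I$ of embeddings some vector in $M$ is positive on $I$. Step~3 covers $|I|\leq2$. For $|I|\geq3$, take the majority of vectors for three distinct subsets of size $|I|-1$. We obtain $z\in C$ all of whose conjugates have positive real part. By~\eqref{eq:fraction}, $1\in C$.
\end{proof}

\section{Conclusions}
\label{sec:con}

The rectangles that can be tiled with a fixed finite set of algebraic aspect ratios need not form a recursive set. So no effective criterion, of the kind known for squares or for quadratic irrationals, can cover all finite sets of shapes. It also follows that the number of tiles needed is not bounded by any computable function of the description of the frame. The square frame with rotations is an exception: there the conjugates decide the question, and windmills are never needed.

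We made no attempt to keep $S$ small, and it remains open for which number of aspect ratios undecidability begins. Our construction depends on windmills, and we do not know whether one can decide if a given rectangle has a \emph{sliceable} $S$-layout. Finally, the proof of Theorem~\ref{thm:square} uses that a number field has finitely many embeddings. We leave open the corresponding criterion for sets that contain transcendental ratios.

\begin{thebibliography}{99}

\bibitem{BP}
K.~A. Baker and A.~F. Pixley.
Polynomial interpolation and the Chinese remainder theorem for algebraic systems.
\emph{Math. Z.}, 143:165--174, 1975.

\bibitem{Berger}
R.~Berger.
The undecidability of the domino problem.
\emph{Mem. Amer. Math. Soc.}, 66, 1966.

\bibitem{BSST}
R.~L. Brooks, C.~A.~B. Smith, A.~H. Stone, and W.~T. Tutte.
The dissection of rectangles into squares.
\emph{Duke Math. J.}, 7:312--340, 1940.

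\bibitem{CL}
N.~Cohen and I.~Lewkowicz.
Convex invertible cones and the Lyapunov equation.
\emph{Linear Algebra Appl.}, 250:105--131, 1997.

\bibitem{Dehn}
M.~Dehn.
\"Uber Zerlegung von Rechtecken in Rechtecke.
\emph{Math. Ann.}, 57:314--332, 1903.

\bibitem{FNT}
S.~Felsner, A.~Nathenson, and C.~D. T\'oth.
Aspect ratio universal rectangular layouts.
In \emph{Proc. WALCOM 2022}, LNCS 13174, pages 73--84. Full version: arXiv:2112.03242.

\bibitem{FLR}
C.~Freiling, M.~Laczkovich, and D.~Rinne.
Rectangling a rectangle.
\emph{Discrete Comput. Geom.}, 17:217--225, 1997.

\bibitem{FR}
C.~Freiling and D.~Rinne.
Tiling a square with similar rectangles.
\emph{Math. Res. Lett.}, 1:547--558, 1994.

\bibitem{GGT}
S.~J. Gortler, C.~Gotsman, and D.~Thurston.
Discrete one-forms on meshes and applications to 3D mesh parameterization.
\emph{Comput. Aided Geom. Design}, 23:83--112, 2006.

\bibitem{KK}
K.~Keating and J.~L. King.
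Shape tiling.
\emph{Electron. J. Combin.}, 4(2):R12, 1997.

\bibitem{LS}
M.~Laczkovich and G.~Szekeres.
Tilings of the square with similar rectangles.
\emph{Discrete Comput. Geom.}, 13:569--572, 1995.

\bibitem{LatteuxS}
M.~Latteux and D.~Simplot.
Context-sensitive string languages and recognizable picture languages.
\emph{Inform. and Comput.}, 138:160--169, 1997.

\bibitem{PY}
I.~Pak and J.~Yang.
Tiling simply connected regions with rectangles.
\emph{J. Combin. Theory Ser. A}, 120:1804--1816, 2013.

\bibitem{PS}
M.~Prasolov and M.~Skopenkov.
Tiling by rectangles and alternating current.
\emph{J. Combin. Theory Ser. A}, 118:920--937, 2011.

\bibitem{Schramm}
O.~Schramm.
Square tilings with prescribed combinatorics.
\emph{Israel J. Math.}, 84:97--118, 1993.

\bibitem{Sharov}
F.~Sharov.
Dissection of a rectangle into rectangles with given side ratios.
\emph{Mat. Prosveshchenie, Ser. 3}, 20, 2016. In Russian.

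\bibitem{Thurston}
W.~P. Thurston.
Conway's tiling groups.
\emph{Amer. Math. Monthly}, 97:757--773, 1990.

\bibitem{Yang}
J.~Yang.
Rectangular tileability and complementary tileability are undecidable.
\emph{European J. Combin.}, 41:20--34, 2014.

\end{thebibliography}

\end{document}
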